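\documentclass[a4paper,leqno]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\newcommand{\cG}{\mathcal G}
\newcommand{\Rey}{\mathrm{Re}}

\begin{document}

\title{Inviscid limit of steady 2D Navier-Stokes equations\\ with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady solutions of the forced 2D Navier-Stokes equations in a
bounded domain with no-slip walls, as the viscosity $\nu$ tends to zero.
In the presence of a linear damping, we prove that the viscous dissipation of
energy of every steady solution is at most $C\nu^{1/2}\log(1/\nu)$; the
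exponent is optimal. Along subsequences, the solutions converge strongly in
$L^2$ to steady solutions of the damped Euler equations which satisfy the
energy balance. Without damping, the dissipation coefficient of every steady
solution is at most $C\,\Rey^{-1/5}\log \Rey$. No smallness or symmetry of
the force and no smoothness of the walls are required.
\end{abstract}
\noindent
{\bf MSC2020}: 35Q30, 35Q31, 76D05, 76D10.\\
{\bf Keywords}: Inviscid limit, anomalous dissipation, no-slip condition,
steady solutions, energy balance.

\section{Introduction}
This paper deals with an incompressible fluid which fills a bounded region
$D\subset\mathbb R^2$, adheres to its walls and is kept in motion by a given
force. We allow for a friction proportional to the velocity, as is usual for
thin layers of fluid. The steady states solve
\begin{equation}\label{NS}
\begin{cases}
-\nu\Delta u+(u\cdot\nabla)u+\gamma u+\nabla p=f&\text{in }D\\
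\nabla\cdot u=0&\text{in }D\\
u=0&\text{on }\partial D
\end{cases}
\end{equation}
where $u$ is the velocity, $p$ the pressure, $\nu>0$ the viscosity and
$\gamma\ge0$ the damping coefficient. Solutions exist for every $\nu$ (see
\cite[Ch.~II]{Tem}); for small $\nu$ they need not be unique or stable.

We ask whether the viscous dissipation $\nu\int_D|\nabla u|^2dx$ vanishes
with $\nu$, and whether the solutions approach those of the Euler equations.
For the initial value problem the two questions are equivalent as long as the
Euler solution is smooth, by a theorem of Kato \cite{Kato}. With no-slip walls
they are open even in two dimensions, and the simulations in \cite{NFS} point
to a dissipation which does not vanish.

Much more is known when no vorticity is created at the boundary. Constantin and
Ramos \cite{CR} excluded anomalous dissipation for the steady states and the
long time averages of the damped equations in the plane. Bessaih and Ferrario
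\cite{BF} did so for the stationary solutions of the stochastic damped
equations on the torus. Walls on which the vorticity vanishes are discussed in
\cite[Remark 3.4]{BF} and in \cite{CIZ}. For $\gamma=0$, Alexakis and Doering
\cite{AD} showed that on the torus the dissipation coefficient is
$O(\Rey^{-1/2})$. All these results rely on the enstrophy balance. At a no-slip
wall this balance contains a boundary term with no sign.

For no-slip walls there are conditional results, which assume bounds uniform
in $\nu$ away from the boundary; see \cite{CV} and the recent paper \cite{BLN}.
There are also constructions of particular steady solutions with a Prandtl
layer, near special Euler flows \cite{GM,GI,FGLT}. For arbitrary solutions of
\eqref{NS}, the best estimate that we know of is the one given by the energy
balance, as in \cite{DF}. It says only that the dissipation stays bounded when
the energy does.

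Here we answer both questions for the steady damped equations. For $\gamma>0$,
every solution of \eqref{NS} satisfies
\[
\nu\int_D|\nabla u|^2dx\le C\nu^{1/2}\log\frac1\nu .
\]
Up to the logarithm this is the dissipation of a laminar boundary layer,
although nothing is assumed about separation or about the pattern of the
streamlines. Moreover, as $\nu\to0$, subsequences converge strongly to steady
solutions of the damped Euler equations. For $\gamma=0$ we obtain the rate
$\nu^{1/5}\log(1/\nu)$ for all solutions of bounded energy. Our results concern
steady flows only.

We start from the method of \cite{BF}. There, transport conserves the integrals
of functions of the vorticity, so the damping bounds the vorticity uniformly in
$\nu$. The limit then satisfies an exact balance, which is compared with the
viscous one by weak lower semicontinuity. The conservation identity in
\cite[Lemma 2.2]{BF} allows for a weight. We use weights which are constant
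along the streamlines and vanish near the walls, and this removes the boundary
term. The remaining task is to show that the vorticity created at the walls
cannot travel far across closed streamlines. We do this in Proposition
\ref{decay}, which uses no information on the velocity except its energy.

Several other ingredients are classical. The balance of circulation on a closed
streamline is the basis of the Prandtl-Batchelor theory \cite{Bat}. Cut-off
functions of the stream function are standard for passive scalars in cellular
flows, see e.g.\ \cite{NPR}. The combination of maximum principles with plane
topology for steady flows comes from \cite{GW,Ami,KPR}, and Proposition
\ref{decay} is a growth lemma in the sense of Landis \cite{Lan}.

The paper is arranged as follows. Section 2 contains the assumptions and two
weighted balance laws. In Section 3 we cut the domain along streamlines, and we
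find a set on which the vorticity is under control and outside which the force
does little work. In Section 4 we estimate the dissipation, prove the energy
balance for the limit and deduce the strong convergence.

\section{Notation and assumptions}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of
$L^2$, $|E|$ for the area of a set $E$, $x^\perp=(-x_2,x_1)$ and
$\nabla^\perp=(-\partial_2,\partial_1)$.

Let $D$ be a connected open subset of a disc $B$. We assume that
$\mathbb R^2\setminus D$ has finitely many connected components
$K_0,\dots,K_N$, each of diameter at least $d_0>0$. We call them the
\emph{walls}; $K_0$ is the unbounded one. The force $f$ is a Lipschitz vector
field on $\mathbb R^2$. We set $g=\nabla^\perp\cdot f$ and fix $G\ge1$ such that
\[
|f|\le G,\qquad |g|\le G\qquad\text{in }B .
\]

Let $\mathcal V$ be the space of smooth divergence free fields with compact
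support in $D$, and $V$ its closure in $H^1$. A solution of \eqref{NS} is a
field $u\in V$ such that
\begin{equation}\label{weak}
\nu(\nabla u,\nabla v)+((u\cdot\nabla)u,v)+\gamma(u,v)=(f,v)\qquad\forall v\in V .
\end{equation}
The choice $v=u$ gives the energy balance
\begin{equation}\label{energy}
\nu\|\nabla u\|^2+\gamma\|u\|^2=(f,u).
\end{equation}
We treat two cases at the same time.
\begin{itemize}
\item[(A)] $\gamma>0$. Then \eqref{energy} gives $\|u\|\le U:=G|B|^{1/2}/\gamma$.
\item[(B)] $\gamma=0$, and $\|u\|\le U$ for a given number $U$.
\end{itemize}
We always take $0<\nu\le\frac12$. Unless otherwise stated, $C$ and $c$ are
positive constants which depend only on $|B|,N,d_0,G,\gamma$ and $U$.

We extend $u$ by zero. Then $u=\nabla^\perp\psi$, where the stream function
$\psi\in H^2(\mathbb R^2)$ is equal to a constant $c_i$ on $K_i$, with $c_0=0$.
Indeed, this is true for $u\in\mathcal V$ and it is preserved by convergence in
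$H^1$. The vorticity is $\xi=\nabla^\perp\cdot u=\Delta\psi$, and
$\|\xi\|=\|\nabla u\|$. By \eqref{energy} and the Sobolev embeddings,
\begin{equation}\label{crude}
\|\xi\|+\|u\|_{L^8}\le C\nu^{-1},\qquad
|\psi(x)-\psi(y)|\le C\nu^{-1}|x-y|^{1/2}.
\end{equation}

Two elementary facts will be used several times. The first is
\begin{equation}\label{work}
\int f\cdot\nabla^\perp\zeta\,dx=-\int g\,\zeta\,dx\qquad\forall\zeta\in H^1_0(B).
\end{equation}
The second is that, if $\zeta\in H^1(\mathbb R^2)$ vanishes outside a set of
area $a$, then
\begin{equation}\label{sob}
\|\zeta\|_{L^1}\le a^{1/2}\|\zeta\|\le a^{1/2}\|\nabla\zeta\|_{L^1}
\le a\|\nabla\zeta\| .
\end{equation}

\begin{lemma}\label{reg}
We have $\xi\in W^{2,s}_{loc}(D)$ for all $s<\infty$, so that $\xi\in C^1(D)$
and $\psi\in C^3(D)$, and
\begin{equation}\label{vort}
-\nu\Delta\xi+u\cdot\nabla\xi+\gamma\xi=g\qquad\text{a.e. in }D .
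\end{equation}
There is an absolute constant $q$ such that $|\xi(x)|\le C(\nu r)^{-q}$
whenever $0<r\le1$ and the disc $B(x,r)$ is contained in $D$.
\end{lemma}
\begin{proof}
By \eqref{weak}, $-\nu\Delta\xi=g-\gamma\xi-\nabla\cdot(u\xi)$ in the sense of
distributions. We apply the interior $L^s$ estimates for the Laplacian twice,
on discs centred at $x$ with radii comparable to $r$. By \eqref{crude} we have
$u\xi\in L^{8/5}$, hence $\xi\in W^{1,8/5}\subset L^8$. Then $u\xi\in L^4$,
hence $\xi\in W^{1,4}\subset L^\infty$. Each step costs a fixed power of
$(\nu r)^{-1}$, which proves the pointwise bound. Now $u$ and $\xi$ are locally
bounded, and two more steps give $\xi\in W^{2,s}_{loc}(D)$.
\end{proof}

The next lemma gives the balances of enstrophy and of energy, with weights
which are constant along the streamlines.

\begin{lemma}\label{balances}
i) Let $\eta$ be Lipschitz, with compact support in $D$ and
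$u\cdot\nabla\eta=0$ a.e. Let $v=(\xi-k)_+$ with $k\in\mathbb R$, or $v=\xi$
and $k=0$. Then
\begin{equation}\label{enstrophy}
\nu\|\nabla(\eta v)\|^2+\gamma\|\eta v\|^2
=\nu\int v^2|\nabla\eta|^2dx+\int(g-\gamma k)\eta^2v\,dx .
\end{equation}
ii) Let $w$ be a bounded function with compact support in $D$, such that
$w\nabla\psi$ is the gradient of a Lipschitz function. Then
\begin{equation}\label{kelvin}
\int w\,(f-\gamma u)\cdot u\,dx=-\nu\int w\,\nabla\xi\cdot\nabla\psi\,dx .
\end{equation}
\end{lemma}
\begin{proof}
i) Multiply \eqref{vort} by $\eta^2v$ and integrate. The transport term is
$\frac12\int u\cdot\nabla(\eta^2v^2)\,dx=0$. For the viscous term we use
$\nabla\xi\cdot\nabla(\eta^2v)=|\nabla(\eta v)|^2-v^2|\nabla\eta|^2$.

ii) The first equation of \eqref{NS} can be written as
\[
\nabla\big(p+\tfrac12|u|^2\big)+\xi u^\perp=f-\gamma u+\nu\nabla^\perp\xi .
\]
Multiply it by $wu$ and integrate. This field is divergence free, has compact
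support in $D$ and is orthogonal to $u^\perp$, so the left hand side gives zero.
\end{proof}

\section{The steady Navier-Stokes equations}
In this section we fix a solution $u$ and a number $\delta\ge\nu$, which will
be chosen in \eqref{param}.

By Sard's theorem there is $t\in[0,2\delta)$ such that all the numbers in
$t+2\delta\mathbb Z$ are regular values of $\psi|_D$ and are at distance at
least $\delta/(2N+2)$ from $c_0,\dots,c_N$. Indeed, the second condition
excludes a set of values of $t$ of measure at most $\delta$. The set
$\{\psi\in t+2\delta\mathbb Z\}$ is then a finite union of disjoint closed
$C^1$ Jordan curves in $D$. We call them \emph{grid curves}, and we call the
value of $\psi$ on one of them its \emph{level}.

The components of the complement of the grid curves in $\mathbb R^2$ are called
\emph{cells}. On each cell, $\psi$ stays between two consecutive points of
$t+2\delta\mathbb Z$. Take the cells as vertices and the grid curves as edges.
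By the Jordan curve theorem, this graph is a finite tree. We identify a set of
cells with the open set made of these cells and of the curves lying between two
of them. Each wall lies in one cell, which we call a \emph{wall cell}. The other
cells have compact closure in $D$.

\begin{lemma}\label{potential}
For every set of cells $E$ there is a continuous function $\zeta_E\in H^1_0(B)$,
extended by zero, such that $\nabla\zeta_E=1_E\nabla\psi$. If $E$ lies inside a
grid curve, then $\zeta_E$ vanishes outside that curve. If $E$ is the union of
$j$ connected sets of cells, on each of which the oscillation of $\psi$ is at
most $b$, then $|\zeta_E|\le jb$.
\end{lemma}
\begin{proof}
Let $\zeta_E$ be $\psi$ plus a constant on each cell of $E$, and a constant on
each of the other cells. Take the constant equal to zero on the unbounded cell.
Since $\psi$ is constant on each grid curve and the graph is a tree, there is
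exactly one choice of the other constants which makes $\zeta_E$ continuous. This
proves the first two claims. The range of $\zeta_E$ is an interval containing
$0$. Up to finitely many points it is covered by $j$ intervals of length $b$,
which proves the last claim.
\end{proof}

We now remove layers of cells, starting from the walls. Let $R$ be a connected
set of cells which contains no wall cell. We mark the grid curves which form
$\partial R$. Then we apply the following rule as long as possible: if a cell of
$R$ has a marked boundary curve, we mark all its boundary curves of the same
level. The \emph{collar} $T(R)$ is the set of the cells of $R$ which have a
marked boundary curve. The components of the set of the other cells of $R$ are
the \emph{children} of $R$.

A \emph{root} is a component of the set of all cells which are not wall cells.
A \emph{region} is a root or a descendant of a root. There are finitely many
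regions, and two of them either are nested or have disjoint closures. For a
region $R$, let $a(R)$ be the area enclosed by its outer boundary curve, and set
\[
e(R)=\int_{T(R)}|u|^2dx,\qquad M(R)=\max_{\overline R}|\xi| .
\]
Neither $a$ nor $M$ increases when we pass from a region to one of its children.

\begin{lemma}\label{regions}
i) Let $\mathcal F$ be a family of pairwise disjoint regions. Every component
of the complement of their union contains a wall, and
\begin{equation}\label{areas}
\sum_{R\in\mathcal F}a(R)\le(N+1)|B| .
\end{equation}
ii) A region $R$ has at most $N+1$ boundary curves, each of diameter at least
$\min\{d_0,a(R)^{1/2}\}$.\\
iii) With $C_1=4(N+1)G$, every region satisfies
\begin{equation}\label{collar}
\Big|\int_{T(R)}f\cdot u\,dx\Big|\le C_1\delta\,a(R),\qquad M(R)\le C\nu^{-5q}.
\end{equation}
\end{lemma}
\begin{proof}
i) The first claim is true for the family of the roots. It remains true when a
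region is deleted from a family. It also remains true when a region $R$ is
replaced by its children, because each cell of $T(R)$ is joined to $\partial R$
within $T(R)$. Every $\mathcal F$ is obtained from the roots by these two
operations.

Thus the complement has $l\le N+1$ components. Let $\beta(R)$ be the number of
boundary curves of $R$. Contract each region of $\mathcal F$ and each component
of the complement to a point. We get a tree with $\#\mathcal F+l$ vertices and
$\sum_{\mathcal F}\beta(R)$ edges, so
\begin{equation}\label{euler}
\sum_{R\in\mathcal F}(\beta(R)-1)=l-1\le N .
\end{equation}
Hence at most $N$ regions of $\mathcal F$ have $\beta(R)>1$, and for these we use
$a(R)\le|B|$. The others have $a(R)=|R|$. This gives \eqref{areas}.

ii) Take $\mathcal F=\{R\}$. By \eqref{euler}, $\beta(R)\le N+1$. Each inner
boundary curve encloses a wall, and the outer one encloses the area $a(R)$.

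iii) The cells reached by the marking rule from one boundary curve form a
connected set. On this set $\psi$ differs from the level of that curve by at
most $2\delta$. By Lemma \ref{potential}, $|\zeta_{T(R)}|\le4(N+1)\delta$, and
$\zeta_{T(R)}$ vanishes outside a set of area $a(R)$. The first estimate now
follows from \eqref{work}.

Let $x\in\overline R$ and $y\in K_i$. The segment from $x$ to $y$ meets a grid
curve at some point $z$, and $|\psi(z)-\psi(y)|\ge\delta/(2N+2)$. Since
$\delta\ge\nu$, \eqref{crude} gives $|x-y|\ge|z-y|\ge c\nu^4$. The second
estimate follows from Lemma \ref{reg}.
\end{proof}

The next result is the main step. It says that the maximum of the vorticity
drops by a fixed factor across a collar of moderate energy.

\begin{proposition}\label{decay}
There is an absolute constant $c_*>0$ with the following property. Let $R'$ be a
child of a region $R$, and let $d$ be the smallest of the diameters of $R'$ and
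of the boundary curves of $R$. Set $M=M(R)$ and $Q=1+9e(R)/\delta^2$. Assume that
$M>0$ and
\begin{gather}
(G-\gamma M/4)_+\;|\{|\xi|>M/4\}|\le\nu M/8,\label{h1}\\
\nu Q\le c_*\delta,\label{h2}\\
d>144\,\min\Big\{\frac{\|\xi\|\,Q^{1/2}}{M},\ \Big(\frac\nu\gamma\Big)^{1/2}Q\Big\},
\label{h3}
\end{gather}
where the last term is $+\infty$ if $\gamma=0$. Then $M(R')\le\frac34M$.
\end{proposition}
\begin{proof}
In this proof $C$ denotes absolute constants, and $G_M=(G-\gamma M/4)_+$.
Suppose that $|\xi(x_0)|>\frac34M$ at some $x_0\in R'$. We shall use
\eqref{vort} only as a linear equation for $\xi$. Hence we may change the signs
of $\xi$ and $g$, and assume that $\xi(x_0)>\frac34M$.

\smallskip
\emph{Step 1: the weighted enstrophy balance.}
On each cell of $T(R)$, let $\rho$ be the minimum of $\delta$ and of the distance
from $\psi$ to the levels of the marked boundary curves of that cell. Set
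$\rho=\delta$ on the children of $R$ and $\rho=0$ outside $R$. On a marked
curve, the limit of $\rho$ from both sides is $0$. On an unmarked curve in $R$
it is $\delta$ from both sides, by the marking rule. So $\rho$ extends to a
Lipschitz function on the plane, and
\[
u\cdot\nabla\rho=0,\qquad\|\nabla\rho\|^2\le e(R).
\]
A connected subset of $\{0<\rho<\delta\}$ lies in one cell, and on it $\psi$
avoids the midpoint between the two neighbouring grid values. Therefore
\begin{equation}\label{local}
\psi-\rho\ \text{ or }\ \psi+\rho\ \text{ is constant on each connected subset of }
\{0<\rho<\delta\}.
\end{equation}
Let $\eta=\min\{3\rho/\delta,1\}$ and $h=\eta\,(\xi-M/4)_+$. From
\eqref{enstrophy} and \eqref{h1} we get
\begin{equation}\label{cacc}
\nu\|\nabla h\|^2+\gamma\|h\|^2\le\frac{9\nu M^2e(R)}{\delta^2}+\frac{\nu M^2}8
\le\nu M^2Q .
\end{equation}

\smallskip
\emph{Step 2: a path of large vorticity joins $x_0$ to $\partial R$.}
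Let $O$ be the component of $\{x\in D:\xi>M/2\}$ which contains $x_0$. Suppose
that $O\subset R$. We use Stampacchia's truncation argument. For $k\ge M/2$ set
\[
v_k=1_O(\xi-k)_+,\qquad y(k)=\int v_k\,dx ,
\]
so that $-y'(k)=|\{v_k>0\}|$ for a.e.\ $k$. Testing \eqref{vort} with $v_k$ gives
$\nu\|\nabla v_k\|^2\le G_M\,y(k)$. Together with \eqref{sob}, this yields
\[
\nu\,y(k)\le G_M\,|\{v_k>0\}|^2 .
\]
In particular $G_M>0$ and $y(M/2)^{1/2}\le(G_M/\nu)^{1/2}|O|$. Moreover,
$(y^{1/2})'\le-\frac12(\nu/G_M)^{1/2}$ as long as $y>0$. It follows that
\[
\sup_O\xi\le\frac M2+\frac{2G_M|O|}{\nu}\le\frac34M
\]
by \eqref{h1}, which contradicts the choice of $x_0$.

So $O$ is not contained in $R$. Hence there is a polygonal path $P$, on which
$\xi>M/2$, from $x_0$ to a point $x_1$ of some boundary curve $\Gamma$ of $R$.

\smallskip
\emph{Step 3: the large vorticity separates $R'$ from $\Gamma$.}
Consider the following compact subsets of $R$:
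\[
S=\Big\{\frac\delta3\le\rho\le\frac{2\delta}3,\ \ \xi\ge\frac M3\Big\},
\qquad S_0=S\cap\Big\{\xi\le\frac M2\Big\}.
\]
On $S$ we have $\eta=1$ and $h\ge M/12$. We claim that $x_0$ and $x_1$ lie in
different components of $\mathbb R^2\setminus S$. Suppose that they do not. Then
a polygonal path $P'$ in $\mathbb R^2\setminus S$ leads from $x_1$ back to $x_0$,
and the closed polygon $P+P'$ avoids $S_0$.

Let $\varphi$ be the tent function of height $1$ with support
$[\delta/3,2\delta/3]$, so that $\int\varphi=\delta/6$. Let $X$ be a smooth
function equal to $0$ on $(-\infty,M/3]$ and to $1$ on $[M/2,\infty)$, with
$|X'|\le C/M$ and $|X''|\le C/M^2$. Set
\[
H=\varphi(\rho)X(\xi),
\]
extended by zero outside $R$.

Take any closed polygon which avoids $S_0$. On each of its maximal arcs in
$\{\delta/3<\rho<2\delta/3\}$, the function $X(\xi)$ is identically $0$ or
identically $1$. By \eqref{local}, the integral of $H\,d\psi$ over such an arc is
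$\pm\delta/6$ if $X(\xi)=1$ and $\rho$ has different values at the two ends. In
all other cases it is $0$. Thus $\oint H\,d\psi$ is an integer multiple of
$\delta/6$.

For $P+P'$ this multiple is odd. Indeed, $H=0$ on $P'$. On $P$ we have
$X(\xi)=1$ and $\rho$ goes from $\delta$ to $0$, so it crosses the interval
$(\delta/3,2\delta/3)$ an odd number of times. After subdivision, $P+P'$ is a
closed walk in a finite plane graph. Hence it is a sum of simple closed polygons
and of edges run in both directions. One of these simple polygons has
$|\oint H\,d\psi|\ge\delta/6$. Let $\Sigma$ be its interior, and set
\[
w=1_\Sigma\,\varphi(\rho)X'(\xi).
\]
The product $\varphi(\rho)X'(\xi)$ is supported in $S_0$, and $\partial\Sigma$
does not meet $S_0$. So $w$ is Lipschitz, with support in $S_0$. Since
$\nabla\cdot(Hu)=\varphi(\rho)X'(\xi)\,u\cdot\nabla\xi$, the divergence theorem
and \eqref{vort} give
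\begin{equation}\label{flux}
\frac\delta6\le\Big|\int w\,u\cdot\nabla\xi\,dx\Big|
\le\nu\int|\nabla w||\nabla\xi|\,dx+\int|w||g-\gamma\xi|\,dx .
\end{equation}
Almost everywhere on $S_0$ we have
\[
\nabla\xi=\nabla h,\qquad
|\nabla w|\le\frac{C|\nabla h|}{M^2}+\frac{C|\nabla\rho|}{\delta M},\qquad
|g-\gamma\xi|\le G_M+\gamma M .
\]
By \eqref{cacc}, the first term on the right of \eqref{flux} is at most $C\nu Q$.
By \eqref{h1} and \eqref{cacc}, the second one is at most
\[
\frac{CG_M|S_0|}{M}+C\gamma|S_0|\le C\nu+\frac{C\gamma\|h\|^2}{M^2}\le C\nu Q .
\]
Hence $\delta\le C\nu Q$. This contradicts \eqref{h2} if $c_*$ is small enough,
and the claim is proved.

\smallskip
\emph{Step 4: conclusion.}
The sets $R'$ and $\Gamma$ are connected and do not meet $S$. By Step 3 they lie
in different components of $\mathbb R^2\setminus S$. Only one component is
unbounded, so one of the two sets, say $E$, lies in a bounded component. Every
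straight line which meets $E$ must then meet $S$.

Choose coordinates so that the projection of $E$ on the first axis is an
interval of length at least $d$. On each vertical line over this interval, $h^2$
has compact support and reaches the value $(M/12)^2$. Therefore
\[
2\Big(\frac M{12}\Big)^2d\le\int|\partial_2(h^2)|\,dx\le2\|h\|\,\|\nabla h\| .
\]
By \eqref{cacc}, $\|\nabla h\|\le MQ^{1/2}$ and $\|h\|\le M(\nu Q/\gamma)^{1/2}$.
Clearly $\|h\|\le\|\xi\|$ as well. These bounds contradict \eqref{h3}.
\end{proof}

We now choose $\delta$, together with two further parameters $\lambda$ and $m$.
With a constant $\Lambda\ge1$, we set
\begin{equation}\label{param}
\begin{aligned}
&\delta=\Lambda\nu^{1/2},&&\lambda=\gamma,&&m=4G/\gamma
&&\text{in case (A)},\\
&\delta=\nu^{1/5},&&\lambda=\delta,&&
m=\Lambda\big(1+\nu^{-1/3}\|\xi\|^{2/3}+\delta^{-1}\|\xi\|\big)
&&\text{in case (B)}.
\end{aligned}
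\end{equation}

\begin{theorem}\label{structure}
There are $\Lambda$ and $\nu_0>0$, depending only on $|B|,N,d_0,G,\gamma,U$, such
that for $\nu\le\nu_0$ the following holds. There is a union $\cG$ of pairwise
disjoint regions, possibly empty, such that $|\xi|\le m$ on $\cG$ and
\begin{gather}
\nu\int_{\cG}|\nabla\xi|^2dx\le\frac{C\nu m^2}{\delta^2}+C\min\{m,\|\xi\|\},
\label{core}\\
\int_{D\setminus\cG}f\cdot u\,dx\le\frac\lambda2\int_{D\setminus\cG}|u|^2dx
+C\delta\log\frac1\nu .\label{layer}
\end{gather}
\end{theorem}
\begin{proof}
We call a region \emph{small} if $a(R)\le\lambda\delta$, and \emph{calm} if
$\lambda e(R)\le2C_1\delta\,a(R)$.

\smallskip
\emph{Step 1: the effect of a calm collar.}
Let $R$ be calm and not small, with $M(R)>m$. We show that every child $R'$
satisfies
\begin{equation}\label{gain}
a(R')M(R')\le\tfrac34\,a(R)M(R).
\end{equation}
Write $a=a(R)$ and $M=M(R)$. If $a(R')\le a/2$, then \eqref{gain} is clear.
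Otherwise we check the assumptions of Proposition \ref{decay}. By Lemma
\ref{regions} ii), the bound $a\le|B|$ and the two definitions above,
\[
d\ge c_2\,a^{1/2},\qquad Q\le\frac{C_2\,a}{\lambda\delta},
\]
where $c_2$ and $C_2=1+18C_1$ do not depend on $\Lambda$.

In case (A) the left hand side of \eqref{h1} is zero. Moreover,
\[
\frac{\nu Q}{\delta}\le\frac{C_2|B|}{\gamma\Lambda^2},\qquad
\Big(\frac\nu\gamma\Big)^{1/2}Q\le\frac{C_2|B|^{1/2}}{\gamma^{3/2}\Lambda}\,a^{1/2}.
\]
So \eqref{h2} and \eqref{h3} hold if $\Lambda$ is large.

In case (B) we have $|\{|\xi|>M/4\}|\le16\|\xi\|^2/M^2$ and
$M^3\ge\Lambda^3\|\xi\|^2/\nu$. This gives \eqref{h1} if $\Lambda^3\ge128G$.
Moreover,
\[
\frac{\nu Q}{\delta}\le C_2|B|\nu^{2/5},\qquad
\frac{\|\xi\|Q^{1/2}}{M}\le\frac{C_2^{1/2}}{\Lambda}\,a^{1/2}.
\]
So \eqref{h2} and \eqref{h3} hold if $\nu_0$ is small and $\Lambda$ is large.
In both cases \eqref{gain} follows, and $\Lambda$ is fixed from now on.

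\smallskip
\emph{Step 2: construction of $\cG$.}
We examine the regions, starting from the roots. If $R$ is small, we discard it.
If it is not small, we remove its collar and call $R$ \emph{peeled}. In this
case, if $M(R)\le m$ we put the children of $R$ in $\cG$ and do not examine them.
If $M(R)>m$ we examine them in turn. The procedure ends after finitely many
steps. Up to a null set, the plane is then the disjoint union of the wall cells,
the discarded regions, the collars of the peeled regions and $\cG$.

By construction $|\xi|\le m$ on $\cG$. Let $R$ be peeled, with $M(R)\le m$. Apply
\eqref{enstrophy} with $v=\xi$ and with the weight $\eta$ from the proof of
Proposition \ref{decay}. Since $\eta=1$ on the children of $R$, we get
\[
\nu\int_{R\cap\cG}|\nabla\xi|^2dx\le\frac{9\nu m^2e(R)}{\delta^2}+G\int_R|\xi|\,dx .
\]
These regions $R$ are pairwise disjoint. Summing over them and using
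$\|u\|\le U$, we obtain \eqref{core}.

\smallskip
\emph{Step 3: counting the calm regions.}
Let $R_1\supsetneq\dots\supsetneq R_n$ be calm peeled regions, with $n\ge2$. For
$j<n$ the children of $R_j$ were examined, so $M(R_j)>m$ and \eqref{gain} applies
to $R_j$. Hence, by \eqref{collar},
\[
\nu\le\lambda\delta m\le a(R_{n-1})M(R_{n-1})\le C\Big(\frac34\Big)^{n-2}\nu^{-5q}.
\]
So $n\le C\log(1/\nu)$. The calm peeled regions which have a given number of calm
ancestors are pairwise disjoint. Applying \eqref{areas} to each of these
families, we find
\begin{equation}\label{calm}
\sum_{R\text{ calm and peeled}}a(R)\le C\log\frac1\nu .
\end{equation}

\smallskip
\emph{Step 4: the work outside $\cG$.}
For a set $E$ let $W(E)=\int_E(f\cdot u-\frac\lambda2|u|^2)\,dx$.

If $E$ is a wall cell, then $|\zeta_E|\le2\delta$, and \eqref{work} gives
$W(E)\le2G|B|\delta$. There are at most $N+1$ such cells.

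If $R$ is discarded, then \eqref{work} and \eqref{sob}, applied to $\zeta_R$, give
\[
W(R)\le G\,a(R)\|u\|_{L^2(R)}-\frac\lambda2\|u\|_{L^2(R)}^2
\le\frac{G^2a(R)^2}{2\lambda}\le\frac{G^2}2\,\delta\,a(R).
\]
The discarded regions are pairwise disjoint, so by \eqref{areas} they contribute
at most $C\delta$.

If $R$ is peeled, then $W(T(R))\le C_1\delta\,a(R)-\frac\lambda2e(R)$ by
\eqref{collar}. This is negative unless $R$ is calm. By \eqref{calm}, the collars
contribute at most $C\delta\log(1/\nu)$.

The sum of these three contributions gives \eqref{layer}.
\end{proof}

\section{The vanishing viscosity limit}
We can now prove our main result.

\begin{theorem}\label{main}
Let $0<\nu\le\frac12$ and let $u$ be any solution of \eqref{NS}.\\
i) If $\gamma>0$, then
\[
\nu\|\nabla u\|^2\le C\nu^{1/2}\log\frac1\nu ,
\]
where $C$ depends only on $|B|,N,d_0,G$ and $\gamma$.\\
ii) If $\gamma=0$ and $\|u\|\le U$, then
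\[
\nu\|\nabla u\|^2\le C\nu^{1/5}\log\frac1\nu ,
\]
where $C$ depends only on $|B|,N,d_0,G$ and $U$.
\end{theorem}
\begin{proof}
Set $\varepsilon=\nu\|\nabla u\|^2=\nu\|\xi\|^2$. By \eqref{energy} we have
$\varepsilon\le C$, so we may assume that $\nu\le\nu_0$. Let $\cG$ be given by
Theorem \ref{structure}. By Lemma \ref{potential}, we can take $w=1_{\cG}$ in
\eqref{kelvin}. Subtracting the result from \eqref{energy}, we get
\[
\varepsilon+\gamma\int_{D\setminus\cG}|u|^2dx
=\int_{D\setminus\cG}f\cdot u\,dx-\nu\int_{\cG}\nabla\xi\cdot\nabla\psi\,dx .
\]
Then \eqref{core}, \eqref{layer} and the Cauchy-Schwarz inequality give
\begin{equation}\label{master}
\varepsilon+\Big(\gamma-\frac\lambda2\Big)\int_{D\setminus\cG}|u|^2dx
\le C\delta\log\frac1\nu+\frac{C\nu m}\delta+C\big(\nu\min\{m,\|\xi\|\}\big)^{1/2}.
\end{equation}
In case (A), by \eqref{param}, this becomes
\begin{equation}\label{caseA}
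\varepsilon+\frac\gamma2\int_{D\setminus\cG}|u|^2dx\le C\nu^{1/2}\log\frac1\nu ,
\end{equation}
which proves i).

In case (B) we have $\nu=\delta^5$ and $\|\xi\|^2=\varepsilon\delta^{-5}$. Hence
\[
\frac{\nu m}\delta=\Lambda\big(\delta^4+\delta^{2/3}\varepsilon^{1/3}
+\delta^{1/2}\varepsilon^{1/2}\big),\qquad
(\nu\|\xi\|)^{1/2}=\delta^{5/4}\varepsilon^{1/4}\le\delta^{3/4}\varepsilon^{1/4}.
\]
The second term on the left of \eqref{master} is at least $-\delta U^2/2$. By
Young's inequality, $\varepsilon\le\frac12\varepsilon+C\delta\log(1/\nu)$, which
proves ii).
\end{proof}

Without damping, it is customary to fix the shape of the force and to measure
the dissipation in units of the actual velocity, as in \cite{DF,AD}. In this form
the result needs no assumption on the solution.

\begin{corollary}
Let $\gamma=0$ and $f=Ff_0$, where $F>0$ is arbitrary and the Lipschitz field
$f_0$ is not a gradient in $D$. Let $u$ be any solution of \eqref{NS} whose
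Reynolds number $\Rey=\|u\|/\nu$ is at least $2$. Then
\[
\frac{\nu\|\nabla u\|^2}{\|u\|^3}\le C\,\Rey^{-1/5}\log\Rey ,
\]
where $C$ depends only on $D$ and $f_0$.
\end{corollary}
\begin{proof}
As in \cite{DF}, fix $v\in\mathcal V$ with $(f_0,v)=1$. Integrating by parts in
\eqref{weak}, we get $F\le C(\|u\|^2+\nu\|u\|)\le C\|u\|^2$. The field $u/\|u\|$
solves \eqref{NS} with viscosity $1/\Rey$ and force $F\|u\|^{-2}f_0$. We apply
Theorem \ref{main} ii) to it, with $U=1$.
\end{proof}

From now on $\gamma>0$. Let $\nu_n\to0$, and let $u_n=\nabla^\perp\psi_n$ be any
solutions of \eqref{NS} with viscosity $\nu_n$ and with the same $D$, $f$ and
$\gamma$. They are bounded in $L^2$. Passing to a subsequence, we may assume that
they converge weakly to a field $u^0=\nabla^\perp\psi^0$, with
$\psi^0\in H^1_0(B)$. Following the scheme of \cite{BF}, we first prove an exact
balance for the weak limit.

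\begin{proposition}\label{limit}
The function $\psi^0$ is continuous and takes a constant value $b_i$ on each wall
$K_i$. On the open set $\mathcal O=\{\psi^0\notin\{b_0,\dots,b_N\}\}$ we have
$|\Delta\psi^0|\le4G/\gamma$. Moreover,
\begin{equation}\label{limitbalance}
\gamma\|u^0\|^2=(f,u^0).
\end{equation}
\end{proposition}
\begin{proof}
Let $\cG_n$ be the set given by Theorem \ref{structure} for $u_n$, and let
$\zeta_n=\zeta_{\cG_n}$. By \eqref{caseA}, $\|\nabla\psi_n-\nabla\zeta_n\|\to0$.
So $\zeta_n\to\psi^0$ weakly in $H^1_0(B)$. On $\cG_n$ we have
$|\Delta\zeta_n|\le m=4G/\gamma$. On each component of
$\mathbb R^2\setminus\cG_n$ the function $\zeta_n$ is constant, and by Lemma
\ref{regions} each of these components contains a wall.

We show that the functions $\zeta_n$ are equicontinuous. Let $x\in\mathbb R^2$
and let $0<r<1$ satisfy $2r^{1/2}<d_0$. We use the Courant-Lebesgue argument. For
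a.e.\ $s$,
\[
\Big(\operatorname*{osc}_{\partial B(x,s)}\zeta_n\Big)^2
\le2\pi s\int_{\partial B(x,s)}|\nabla\zeta_n|^2 .
\]
Dividing by $s$ and integrating, we find $s\in(r,r^{1/2})$ for which this
oscillation is at most $C|\log r|^{-1/2}$. A component of
$\mathbb R^2\setminus\cG_n$ which meets $B(x,s)$ also meets $\partial B(x,s)$,
because its diameter is at least $d_0$. So every value of $\zeta_n$ on
$B(x,s)\setminus\cG_n$ is also taken on $\partial B(x,s)$. We apply the maximum
principle in $B(x,s)\cap\cG_n$, with the barriers $\pm\frac m4(s^2-|y-x|^2)$, and
obtain
\[
\operatorname*{osc}_{B(x,r)}\zeta_n\le C|\log r|^{-1/2}+\frac{mr}2 .
\]

It follows that $\zeta_n\to\psi^0$ uniformly. In particular $\psi^0$ is
continuous, and on $K_i$ it is equal to $b_i=\lim_n\zeta_n|_{K_i}$, with $b_0=0$.
Outside $\cG_n$, the function $\zeta_n$ takes only the values $\zeta_n|_{K_i}$.
Hence every compact subset of $\mathcal O$ lies in $\cG_n$ for large $n$.
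Therefore $|\Delta\psi^0|\le m$ in $\mathcal O$, and $\zeta_n\to\psi^0$ in
$C^1_{loc}(\mathcal O)$ by the interior estimates for the Laplacian.

Let $\chi:\mathbb R\to[0,1]$ be continuous and vanish near $b_0,\dots,b_N$, and
set $\Theta(s)=\int_0^s\chi$. We use \eqref{kelvin} with
$w=\chi(\zeta_n)1_{\cG_n}$, for which $w\nabla\psi_n=\nabla\Theta(\zeta_n)$. By
\eqref{work} and \eqref{core},
\[
\Big|\int g\,\Theta(\zeta_n)\,dx+\gamma\int\chi(\zeta_n)|\nabla\zeta_n|^2dx\Big|
\le C\nu_n^{1/2}.
\]
For large $n$ the functions $\chi(\zeta_n)$ are supported in a fixed compact
subset of $\mathcal O$. So we can pass to the limit, and we find
\[
\gamma\int\chi(\psi^0)|\nabla\psi^0|^2dx=-\int g\,\Theta(\psi^0)\,dx .
\]
Finally, let $\chi$ increase to $1$ on $\mathbb R\setminus\{b_0,\dots,b_N\}$. Then
$\Theta(s)\to s$, and $\nabla\psi^0=0$ a.e.\ on each set $\{\psi^0=b_i\}$. Using
\eqref{work} once more, we obtain \eqref{limitbalance}.
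\end{proof}

\begin{theorem}\label{convergence}
Let $\gamma>0$ and $\nu_n\to0$. Every sequence of solutions $u_n$ of \eqref{NS}
with viscosity $\nu_n$ has a subsequence which converges strongly in $L^2(D)$.
The limit $u^0$ is a weak solution of the steady damped Euler equations, that is,
\begin{equation}\label{eulerweak}
-((u^0\cdot\nabla)v,u^0)+\gamma(u^0,v)=(f,v)\qquad\forall v\in\mathcal V .
\end{equation}
Its stream function is continuous and constant on each wall, and $u^0$ satisfies
the energy balance \eqref{limitbalance}.
\end{theorem}
\begin{proof}
Take a weakly convergent subsequence as above. We compare the two balances
\eqref{energy} and \eqref{limitbalance}, as in \cite[Theorem 4.4]{BF}:
\[
\gamma\|u^0\|^2\le\liminf_{n\to\infty}\gamma\|u_n\|^2
\le\limsup_{n\to\infty}\gamma\|u_n\|^2
\le\lim_{n\to\infty}(f,u_n)=\gamma\|u^0\|^2 .
\]
The norms converge, so the convergence is strong. For $v\in\mathcal V$, equation
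\eqref{weak} reads
\[
-\nu_n(u_n,\Delta v)-((u_n\cdot\nabla)v,u_n)+\gamma(u_n,v)=(f,v),
\]
and its limit is \eqref{eulerweak}. The other statements are in Proposition
\ref{limit}.
\end{proof}

\begin{remark}
i) The exponent $\frac12$ in Theorem \ref{main} cannot be improved. Let $D$ be
the unit disc, $f(x)=x^\perp$ and $k=(\gamma/\nu)^{1/2}$. With the modified
Bessel functions $I_0$ and $I_1$, a solution and its vorticity are
\[
u(x)=\frac1\gamma\Big(|x|-\frac{I_1(k|x|)}{I_1(k)}\Big)\frac{x^\perp}{|x|},\qquad
\xi(x)=\frac1\gamma\Big(2-\frac{kI_0(k|x|)}{I_1(k)}\Big).
\]
Since $I_0(s)$ and $I_1(s)$ are both asymptotic to $e^s/\sqrt{2\pi s}$, we get
$\nu\|\nabla u\|^2\sim\pi\gamma^{-3/2}\nu^{1/2}$. We do not know whether the
logarithm can be removed, nor whether the exponent $\frac15$ is optimal for
$\gamma=0$.\\
ii) The constants in Theorem \ref{main} depend on the domain only through $|B|$,
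$N$ and $d_0$. So the estimates also hold for rough walls whose shape changes
with $\nu$.\\
iii) All our weights are built from the stream function, which is transported by
the flow because the flow is steady. The argument says nothing about time
dependent or statistically stationary solutions with no-slip walls.
\end{remark}

\end{document}
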